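\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{data}[equation]{Data}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\NN}{\mathbb N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
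\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Minors of arbitrary size]{Divisors over determinantal rings defined by minors of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13C40, 14M12}
\keywords{Bezoutian, determinantal ring, divisor class group, Grassmannian, Koszul complex, residue}

\begin{document}

\begin{abstract}
Let $T$ be the ring defined by the $(t+1)\times(t+1)$ minors of a generic $e\times g$ matrix, and let $M_\ell$, for $\ell\in\ZZ$, be the standard representatives of its divisor classes. For $t-e\le\ell\le g-t$, the Koszul homology of $M_\ell$ is dual to that of $M_{g-e-\ell}$. Kustin realized this duality by an explicit quasi-isomorphism when $t=1$. We do so for every $t$. The map is a sum of residues indexed by standard Young tableaux. It has integer coefficients, and its mapping cone is split exact.

We extend the result to every $\ell$ by replacing $M_{g-e-\ell}$ with an explicit finite complex. Over $\ZZ$, the quasi-isomorphisms can be chosen independent of coordinates if and only if $\ell\le t-e$ or $\ell\ge g-t$. When $t=1$ we determine all base rings over which such a choice is possible.
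\end{abstract}

\maketitle

\section*{Introduction}

Let $Z$ be an $e\times g$ matrix of indeterminates over a commutative noetherian ring $R$, and let $\cP=R[Z]$. The ring defined by the $2\times2$ minors of $Z$ is the monomial ring $R[x_iy_j]$. Its divisor classes are represented by the modules $M_\ell$ spanned by the monomials whose degree in the $x$'s exceeds their degree in the $y$'s by $\ell$. For this ring, duality is understood at the level of complexes. If $1-e\le\ell\le g-1$, then Kustin \cite[Theorem 4.1]{K06} gives an explicit map over $\ZZ$, with split exact mapping cone, from the dual of the Koszul complex of $M_{g-e-\ell}$ to the Koszul complex of $M_\ell$. His theorem also includes split exact complexes for $\ell=-e$ and $\ell=g$, which come from \cite{K05} and have one extra term.

Now let $T=\cP/I_{t+1}(Z)$, with $1\le t<\min\{e,g\}$. This is the ring of $\GL_t$-invariants of a polynomial ring $S$, and its divisor classes are represented by modules $M_\ell$ of semi-invariants. If $t\ge2$, then these modules are not spanned by monomials. Nor can one compute in $S$ and then project, because $T$ is not a direct summand of $S$ in positive characteristic \cite{HJPS}. The modules $\Tor^{\cP}_p(M_\ell,R)$ can be computed over a field of characteristic zero \cite[Chapter 6]{W}, but they depend on the characteristic \cite{Ha}.

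Duality nevertheless persists. Let $\NN(P,Q)$, with $P-Q=t\ell$, be the strand of bidegree $(P,Q)$ of the Koszul complex of $Z$ on $M_\ell$. Let $\MM(P,Q)$ be its dual, shifted by $(e-t)(g-t)$. Over a field, $M_\ell$ is Cohen--Macaulay exactly when $t-e\le\ell\le g-t$ \cite{BRW}. In this range the theory of canonical modules gives
\begin{equation}\label{duality}
\HH_p(\MM(P',Q'))\cong \HH_p(\NN(P,Q)),
\end{equation}
where $P+P'=e(g-t)$ and $Q+Q'=g(e-t)$. Outside this range \eqref{duality} fails, since $M_\ell$ has Koszul homology beyond position $(e-t)(g-t)$. We produce an explicit map of complexes for every size of minor and every divisor class.

\begin{main}
Let $1\le t<\min\{e,g\}$ and $\ell\in\ZZ$, and let $(P,Q)$ run over the pairs with $P-Q=t\ell$.
\begin{enumerate}
\item[(a)] If $t-e\le\ell\le g-t$, then the map $\Phi_\beta\colon\MM(P',Q')\to\NN(P,Q)$ of Definitions \ref{def:Phi} and \ref{def:beta} is a quasi-isomorphism. It is defined over $\ZZ$, and its mapping cone $\mathfrak C^{P,Q}$ is split exact.
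\item[(b)] For every other $\ell$, the same conclusions hold for the map \eqref{outside}. Its source is formed from an explicit finite complex $\mathbb D_\ell$, with homology $\Ext_{\cP}(M_\ell,\cP)$, in place of $M_{g-e-\ell}$.
\item[(c)] Over $\ZZ$, these quasi-isomorphisms can all be chosen $\SL_e\times\SL_g$-equivariant if and only if $\ell\le t-e$ or $\ell\ge g-t$. Equivariant ones exist for every $\ell$ if $(e+g-t-1)!$ is a unit of $R$. If $t=1$ and $1-e\le\ell\le g-1$, then they exist if and only if $\binom{e+g-2}{e-1+\ell}$ is a unit of $R$.
\end{enumerate}
\end{main}

For $t\ge2$ we do not determine the exact set of primes which must be inverted in (c). The complexes in (b) are not minimal in general; Example \ref{torsion} shows that torsion obstructs a minimal version over $\ZZ$.

The closest work since \cite{K06} also concerns $t=1$. Kustin \cite{K08} obtained equivariance over $\ZZ$ by mapping a third complex to both $\MM$ and $\NN$. Part (c) says exactly when a direct map exists in his setting; we claim no novelty for the bare fact that it sometimes does not. Cox and Materov \cite{CM} found the Tate resolutions, in the sense of \cite{EFS}, of all line bundles on the Segre embedding of $\mathbb P^{e-1}\times\mathbb P^{g-1}$ in characteristic zero; some of these appear earlier in \cite{F}. The strands of these resolutions are exact complexes of the present kind, for $t=1$ and every $\ell$. There are related formulas for Veronese varieties \cite{C} and toric surfaces \cite{Kh}, and algorithms for toric resultant complexes \cite{GZ}. For $t\ge2$ the ring $T$ is not toric, and we know of no earlier general formula, even in characteristic zero.

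Several ideas are borrowed. As in \cite{C,CM}, the quasi-isomorphism is read off from a Bezoutian in two sets of variables. We obtain the Bezoutian by integrating over a Grassmannian. The integrand is a \v Cech--Koszul cocycle in the style of Toledo and Tong \cite{TT}, and its factor $\gamma$ is an algebraic analogue of the weights in the Koppelman formulas of \cite{GSS}. The combinatorics of the integral is that of Stanley's triangulation of the chain polytope \cite{St} and of the bases in \cite{FFL}. The device of changing the number of columns, used for (b), occurs in the proof of \cite[Corollary 6.2]{K06}.

Section 1 records the facts we need about $M_\ell$. The element $\beta$ and the complexes $\mathfrak C^{P,Q}$ are defined in section 2. We show that $\beta$ is a cycle in section 3; the main step is the residue computation in Lemma \ref{infinity}. In section 4 we reduce split exactness to the evaluation of one coefficient of $\beta$, and we evaluate it. Section 5 treats equivariance, and section 6 treats the divisors which are not Cohen--Macaulay.

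\section{The Bruns--R\"omer--Wiebe description of the Cohen--Macaulay divisors}

\begin{data}\label{data}
Let $R$ be a commutative noetherian ring and $1\le t<\min\{e,g\}$. Put
\[a=e-t,\qquad b=g-t,\qquad \alpha=ab.\]
Let $X$, $Y$, and $Z$ be matrices of indeterminates of sizes $e\times t$, $t\times g$, and $e\times g$, whose entries have bidegrees $(1,0)$, $(0,1)$, and $(1,1)$. The substitution $Z\mapsto XY$ makes $S=R[X,Y]$ an algebra over $\cP=R[Z]$. Let $T$ be the image of $\cP$. An element $f$ of $S$ has \emph{weight} $\ell$ if
\[f(X\phi,\phi^{-1}Y)=(\det\phi)^\ell f(X,Y)\]
for a generic invertible $t\times t$ matrix $\phi$. Let $M_\ell$ be the $T$-module of elements of weight $\ell$. We always write $\ell'=g-e-\ell$.
\end{data}

\begin{theorem}\label{known}
Adopt Data \ref{data}.
\begin{enumerate}
\item[(a)] One has $M_0=T\cong\cP/I_{t+1}(Z)$. The $T$-module $M_\ell$ is generated by the products of $|\ell|$ maximal minors of $X$ if $\ell\ge0$, and of $Y$ if $\ell\le0$. It is free over $R$, and its formation commutes with base change.
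\item[(b)] If $R$ is a field, then $T$ is a normal Cohen--Macaulay domain of codimension $\alpha$. Each $M_\ell$ is reflexive of rank one, and $\ell\mapsto[M_\ell]$ identifies $\ZZ$ with the class group. In the grading by the second component of the bidegree, $\Ext^\alpha_{\cP}(T,\cP)\cong M_{g-e}(ga)$.
\item[(c)] If $R$ is a field, then $M_\ell$ is Cohen--Macaulay if and only if $-a\le\ell\le b$.
\end{enumerate}
\end{theorem}

For (a) and (b), see \cite{DP} and \cite[Sections 5--9]{BV}. The shift in (b) expresses the fact that the $a$-invariant of $T$ is $-t\max\{e,g\}$; see \cite{BH}. Part (c) is proved in \cite{BRW}.

Over a field, multiplication gives a map $M_\ell\to\Hom_T(M_{\ell'},M_{g-e})$ of reflexive modules. It becomes an isomorphism when any $t\times t$ minor of $Z$ is inverted, because $S$ then contains a unit of weight one. These minors generate an ideal of $T$ of height at least two. Hence
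\begin{equation}\label{extdual}
\Ext^\alpha_{\cP}(M_{\ell'},\cP)\cong M_\ell(ga).
\end{equation}

\section{The complexes $\mathfrak C^{P,Q}$}

\begin{definition}
Let $W=(w_{ij})$ be an $e\times g$ matrix of exterior variables of bidegree $(1,1)$, and let $\ext W$ be the exterior algebra they generate. If $A$ is a module or a complex over $\cP$, then $\KK(A)=A\otimes\ext W$ is the Koszul complex, with $\partial W=Z$. For $P-Q=t\ell$, let $\NN(P,Q)$ be the strand of $\KK(M_\ell)$ of bidegree $(P,Q)$. Let $\MM(P,Q)$ be the complex with
\[\MM(P,Q)_p=\Hom_R(\NN(P,Q)_{\alpha-p},R)\]
and differential $\varphi\mapsto(-1)^p\varphi\circ\partial$. Put $P'=eb-P$ and $Q'=ga-Q$, so that $P'-Q'=t\ell'$.
\end{definition}

\begin{definition}\label{def:Phi}
Let $X'$, $Y'$, and $W'$ be second copies of $X$, $Y$, and $W$. Form the Koszul algebra
\[\mathbb B=R[X,Y,X',Y']\otimes\ext W,\qquad \partial W=XY-X'Y'.\]
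An \emph{$\ell$-cycle} is a cycle $\zeta\in M_\ell\otimes M_{\ell'}\otimes\ext^\alpha W\subseteq\mathbb B$ of total bidegree $(eb,ga)$. The substitution $W\mapsto W-W'$ carries $\zeta$ to a cycle $\sum\zeta_i\otimes\zeta_i'$ of $\KK(M_\ell)\otimes_R\KK(M_{\ell'})$. Define
\[\Phi_\zeta\colon\MM(P',Q')\to\NN(P,Q),\qquad \Phi_\zeta(\varphi)=\sum\varphi(\zeta_i')\,\zeta_i.\]
The equation $\partial(\sum\zeta_i\otimes\zeta'_i)=0$ says that $\Phi_\zeta$ is a map of complexes.
\end{definition}

We now construct an $\ell$-cycle over $\ZZ$. Over any other ring we use its image.

\begin{notation}
(a) Put $N=at$, and let $H=(h_{ij})$ be an $a\times t$ matrix of indeterminates. Its positions are called \emph{boxes} and are ordered componentwise. A \emph{partition} is a downward closed set of boxes, and its \emph{corners} are its maximal boxes. For a partition $\lambda$, form $I(\lambda)$ from $\{1,\dots,t\}$ by replacing $j$ with $t+i$ for each corner $(i,j)$. This is a bijection from the partitions to the $t$-element subsets of $\{1,\dots,e\}$. Let $\Delta_I$ be the minor on the rows $I$ of the $e\times t$ matrix $\binom{1}{H}$, and put
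\[\Delta_\lambda=\Delta_{I(\lambda)},\qquad \Lambda=\ZZ[H][\Delta_\lambda^{-1}:\text{all }\lambda].\]

(b) Give $h_{ij}$ the \emph{order} $ij$, and extend this additively to Laurent monomials. Let $m_\lambda$ be the product of the variables at the corners of $\lambda$. This is the antidiagonal term of a minor of $H$ equal to $\pm\Delta_\lambda$. By the rearrangement inequality,
\begin{equation}\label{lowest}
\Delta_\lambda=\pm m_\lambda+\text{terms of higher order}.
\end{equation}
Expansion in geometric series therefore embeds $\Lambda$ in the ring of those integral Laurent series in $H$ which have only finitely many terms below each order. Let $\Res f$ be the coefficient of $\prod h_{ij}^{-1}$ in the series $f$.

(c) A maximal chain $\pi=(\lambda_0\subset\dots\subset\lambda_N)$ of partitions is the same as a standard Young tableau on the $a\times t$ rectangle. It lists the boxes in some order. Let $\sgn\pi$ be the sign of this list relative to the lexicographic one. For a function $f$ on maximal chains, put
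\[\Tr f=\sum_\pi\sgn(\pi)\Res f(\pi).\]
If $f$ takes values in $\Lambda\otimes\mathbb B$, then $\Res$ is applied to the first factor.
\end{notation}

\begin{definition}\label{def:sigma}
Let $V=\Lambda^e$ be the module of row vectors, with basis $v_1,\dots,v_e$. Let $K\subset V$ be spanned by the rows $\kappa_1,\dots,\kappa_a$ of the $a\times e$ matrix $(-H\ \ 1)$. Consider the Koszul complex of divided powers
\[\mathbb E\colon\quad 0\to D_tK\to D_{t-1}K\otimes V\to\dots\to\ext^tV\to\Lambda\to0.\]
The last map sends $v_I$ to $\Delta_I$, and $\Lambda$ is in position $-1$. Each other map is $\sum_i\partial_i$, where $\partial_i$ lowers the exponent of $\kappa_i$ by one and multiplies the exterior factor on the left by $\kappa_i$. The same description holds for every basis of $K$.

Fix $\lambda$ and let $I=I(\lambda)$. For $i\notin I$, let $\kappa_i^\lambda$ be the element of $K$ which is congruent to $v_i$ modulo the $v_j$ with $j\in I$. The modules of $\mathbb E_{\ge0}$ have bases consisting of the elements
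\[\prod_{i\notin I}(\kappa_i^\lambda)^{(n_i)}\otimes\kappa_B^\lambda\wedge v_C,\qquad B\cap I=\emptyset,\quad C\subseteq I.\]
Define $\sigma_\lambda$ on such an element as follows. If $B\ne\emptyset$, $i=\min B$, and $n_j=0$ for all $j<i$, then raise $n_i$ by one and delete $i$ from $B$. Otherwise the value is zero. In position $-1$, put $\sigma_\lambda(1)=v_I/\Delta_I$.
\end{definition}

These maps satisfy
\begin{equation}\label{contraction}
\partial\sigma_\lambda+\sigma_\lambda\partial=1.
\end{equation}
Indeed, $\mathbb E$ decomposes according to $C$ and the total degree in each $\kappa_i^\lambda$. On a summand where $i$ is the first index of positive degree, $\sigma_\lambda$ contracts $\partial_i$ and anticommutes with the other $\partial_j$. The one remaining summand is $\Lambda v_I\to\Lambda$.

\begin{definition}
Let $\Xi=(\xi_{ij})$ and $\Xi'$ be $a\times t$ matrices of exterior variables of bidegree $(1,0)$. Form the Koszul algebra $\mathbb A=\Lambda\otimes\mathbb B\otimes\ext(\Xi,\Xi')$, with
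\[\partial\Xi=(-H\ \ 1)X,\qquad\partial\Xi'=(-H\ \ 1)X'.\]
Let $\eta$ be a column of $t$ further exterior variables, and let $\Xi_i$ be row $i$ of $\Xi$. Define the $\Lambda$-linear map $\mu\colon\mathbb E_{\ge0}\to\mathbb A$ by
\[\mu\Bigl(\prod_i\kappa_i^{(n_i)}\otimes u_1\wedge\dots\wedge u_r\Bigr)\,\eta_1\cdots\eta_t
=\prod_i\frac{(\Xi_i\eta)^{n_i}}{n_i!}\cdot(u_1X\eta)\cdots(u_rX\eta).\]
The right side is integral, because $\Xi_i\eta$ is a sum of commuting elements of square zero. For each sequence of partitions, put
\[\gamma(\lambda_0,\dots,\lambda_q)=\mu\bigl(\sigma_{\lambda_0}\cdots\sigma_{\lambda_q}(1)\bigr)\in\mathbb A_q.\]
For example, $\gamma(\lambda)$ is the minor of $X$ on the rows $I(\lambda)$, divided by $\Delta_\lambda$. Define $\gamma'$ in the same way from $X'$ and $\Xi'$. Such functions are multiplied by the cup product
\[(uu')(\lambda_0,\dots,\lambda_q)=\sum_{i=0}^qu(\lambda_0,\dots,\lambda_i)\,u'(\lambda_i,\dots,\lambda_q).\]
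\end{definition}

\begin{definition}\label{def:beta}
For a matrix with odd entries, $\prod$ denotes the product of all of its entries in lexicographic order. Put
\[\Psi=\prod\bigl((-H\ \ 1)W-\Xi Y+\Xi'Y'\bigr)\in\mathbb A_{ag}.\]
For $F\in\mathbb A$, let $[F]\in\Lambda\otimes\mathbb B$ be the left coefficient of $\prod\Xi\cdot\prod\Xi'$ in $F$. If $-a\le\ell\le b$, then define
\[\beta=\Tr\bigl[\gamma^{a+\ell}\,\gamma'^{\,b-\ell}\,\Psi\bigr]
=\sum_\pi\sgn(\pi)\Res\bigl[(\gamma^{a+\ell}\gamma'^{\,b-\ell})(\pi)\cdot\Psi\bigr].\]
For $P-Q=t\ell$, let $\mathfrak C^{P,Q}$ be the mapping cone of $\Phi_\beta\colon\MM(P',Q')\to\NN(P,Q)$.
\end{definition}

The two exponents in $\beta$ are nonnegative precisely in the Cohen--Macaulay range.

\begin{example}
Take $e=g=2$, $t=1$, and $\ell=0$. There is one maximal chain $\pi=(\emptyset,\square)$, and
\[\gamma(\emptyset)=x_1,\qquad\gamma(\square)=x_2/h,\qquad\gamma(\pi)=\xi/h.\]
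Thus $(\gamma\gamma')(\pi)=x_1\xi'/h+x_2'\xi/h^2$. With $z_{ij}=x_iy_j$ and $z'_{ij}=x'_iy'_j$, one finds
\[\beta=z_{11}w_{22}+z'_{22}w_{11}-z_{12}w_{21}-z'_{21}w_{12}.\]
Its boundary is $\det(XY)-\det(X'Y')=0$.
\end{example}

\section{The element $\beta$ is a cycle}

\begin{theorem}\label{cycle}
If $-a\le\ell\le b$, then $\beta$ is an $\ell$-cycle. In particular, $\mathfrak C^{P,Q}$ is a complex.
\end{theorem}

The proof takes place on the Grassmannian $\mathbb G$, over $\ZZ$, of rank $a$ subbundles $\cK\subset\cO^e$. The $\Delta_\lambda$ are its Pl\"ucker coordinates, and the affine open sets $U_\lambda=\{\Delta_\lambda\ne0\}$ cover it. The intersection of all of the $U_\lambda$ has coordinate ring $\Lambda$, and $K$ is the module of sections of $\cK$ there. On $U_\emptyset$ we trivialize $\cO(1)$ by $\Delta_\emptyset$, and $\ext^a\cK=\cO(-1)$ by $\kappa_1\wedge\dots\wedge\kappa_a$. These trivializations are compatible.

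Fix a total order on the partitions which refines inclusion. A \emph{$q$-simplex} is an increasing sequence $s=(\lambda_0,\dots,\lambda_q)$. Put $U_s=\bigcap U_{\lambda_i}$, and let $\delta$ be the \v Cech differential. Let $\mathcal F$ be a complex of sheaves in nonnegative homological degrees. A \emph{cocycle in $\mathcal F$} assigns a section $u(s)\in\Gamma(U_s,\mathcal F_q)$ to each $q$-simplex $s$, subject to
\[\partial u(s)=(\delta u)(s)\qquad\text{for }q\ge1.\]
These are the cycles of degree zero in the total \v Cech complex of $\mathcal F$.

\begin{proof}[Proof of Theorem \ref{cycle}]
The algebra $\mathbb A$ extends to the sheaf of Koszul algebras $\mathcal A=\mathbb B\otimes\ext(\cK^{\oplus t}\oplus\cK^{\oplus t})$ on $\mathbb G$; here $\xi_{ij}$ is $\kappa_i$ in the $j$th copy of $\cK$. The complex $\mathbb E$ extends to a complex of vector bundles whose last term is $\cO(1)$, and $\sigma_\lambda$ is regular on $U_\lambda$. The formula for $\mu$ is independent of the basis of $\cK$, so $\mu$ is regular on $\mathbb G$. It is a map of complexes, because $\partial(\Xi_i\eta)=\kappa_iX\eta$. Repeated use of \eqref{contraction} gives
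\[\partial\sigma_{\lambda_0}\cdots\sigma_{\lambda_q}(1)=\sum_{i=0}^q(-1)^i\sigma_{\lambda_0}\cdots\widehat{\sigma_{\lambda_i}}\cdots\sigma_{\lambda_q}(1).\]
We twist by $\cO(-1)$, so that the last term of $\mathbb E$ becomes $\cO$, and conclude that $\gamma$ and $\gamma'$ are cocycles in $\mathcal A(-1)$. A cup product of cocycles is a cocycle. Thus $\gamma^{a+\ell}\gamma'^{\,b-\ell}$ is a cocycle in $\mathcal A(-a-b)$.

Each entry of $(-H\ \ 1)W-\Xi Y+\Xi'Y'$ is a cycle. A change of basis in $\cK$ multiplies $\Psi$ by the $g$th power of the determinant, so $\Psi$ is a global cycle of $\mathcal A(g)$. In the same way, $F\mapsto[F]$ is a map $\mathcal A\to\mathbb B\otimes\cO(-2t)$, and it commutes with $\partial$. Since $-a-b+g-2t=-e$, the function
\[f(s)=\bigl[(\gamma^{a+\ell}\gamma'^{\,b-\ell})(s)\cdot\Psi\bigr]\]
takes values in $\mathbb B\otimes\Gamma(U_s,\cO(-e))$. It satisfies $\partial f=\delta f$. Lemma \ref{trace} now gives $\partial\beta=\Tr(\delta f)=0$.

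The homological degree of $\beta$ is $N+ag-2N=\alpha$. Its bidegree is
\[(t(a+b),0)+(ag,ag)-(2N,0)=(eb,ga).\]
The substitution $X\mapsto X\phi$, $Y\mapsto\phi^{-1}Y$, $\Xi\mapsto\Xi\phi$ fixes $\Psi$ and $\gamma'$. It multiplies $\gamma$ by $\det\phi$, since its effect on the formula for $\mu$ is that of $\eta\mapsto\phi\eta$. It multiplies $\prod\Xi$ by $(\det\phi)^a$. So $\beta$ has weight $(a+\ell)-a=\ell$ in $(X,Y)$. Likewise it has weight $(b-\ell)-a=\ell'$ in $(X',Y')$.
\end{proof}

\begin{lemma}\label{trace}
If $f$ is a \v Cech $(N-1)$-cochain with values in $\cO(-e)$, then $\Tr(\delta f)=0$.
\end{lemma}

\begin{proof}
For a maximal chain $\pi$, let $c_j$ be the box of $\lambda_j\setminus\lambda_{j-1}$, and let $\pi_i$ be $\pi$ with $\lambda_i$ omitted. Then
\[\Tr(\delta f)=\sum_{\pi,i}(-1)^i\sgn(\pi)\Res f(\pi_i).\]

Suppose that $0<i<N$ and that $c_i$ and $c_{i+1}$ are incomparable. Interchanging these boxes gives a maximal chain with the same $i$th face and the opposite sign. These terms cancel in pairs.

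Suppose that $i=N$, or that $0<i<N$ and $c_i<c_{i+1}$. Then $c_i$ is not a corner of any $\lambda_j$ with $j\ne i$. By \eqref{lowest}, the series for these $\Delta_{\lambda_j}^{-1}$ contain no negative power of $h_{c_i}$. Since $f(\pi_i)\in\ZZ[H][\Delta_{\lambda_j}^{-1}:j\ne i]$, its residue is zero.

The terms with $i=0$ vanish by the next lemma.
\end{proof}

\begin{lemma}\label{infinity}
Let $(\lambda_0,\dots,\lambda_N)$ be a maximal chain, and let $U=U_{\lambda_1}\cap\dots\cap U_{\lambda_N}$. Then $\Res$ vanishes on $\Gamma(U,\cO(-e))$.
\end{lemma}

\begin{proof}
We may work over $\QQ$. Keep the notation $c_1,\dots,c_N$. Put $d_1=c_1$, and let $d_{i+1}$ be the first box of the list which is strictly greater than $d_i$, for as long as there is one. The $d_i$ are pairwise comparable, so at most one of them is a corner of any given partition. If $j\ge1$, then the last $d_i$ which lies in $\lambda_j$ is a corner of $\lambda_j$. Let $\deg$ denote total degree in the variables $h_{d_i}$. We have shown that
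\[\deg m_\lambda\le1\ \text{ for all }\lambda,\qquad\deg m_{\lambda_j}=1\ \text{ for }1\le j\le N.\]
For $n\in\ZZ^N$, put $m^n=\prod m_{\lambda_j}^{n_j}$, $\Delta^n=\prod\Delta_{\lambda_j}^{n_j}$, and $|n|=\sum n_j$. The monomial $m_{\lambda_j}$ is $h_{c_j}$ times variables which come earlier in the list. Hence every Laurent monomial equals $m^n$ for a unique $n$, and $\deg m^n=|n|$.

Consider the products $\Delta_{\rho_1}\cdots\Delta_{\rho_r}$ with $\rho_1\subseteq\dots\subseteq\rho_r$. Their monomials of lowest order, $m_{\rho_1}\cdots m_{\rho_r}$, are distinct. Indeed, $\rho_r$ is the smallest partition which contains every box that occurs in the monomial, and the other $\rho_i$ are recovered by induction. By Hodge's standard monomial theorem \cite[Section 4]{BV}, the number of sequences $\rho_1\subseteq\dots\subseteq\rho_r$ is the dimension of the degree $r$ part of the homogeneous coordinate ring of $\mathbb G$. The products are therefore a basis of it. Consequently, the lowest order part of any form of degree $r$ in the Pl\"ucker coordinates involves only monomials with $\deg\le r$.

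A regular function on $U$ is such a form divided by some $\Delta^n$ with $|n|=r$. So its lowest order part is a combination of monomials $m^n$ with $|n|\le0$. When $|n|\le0$, the function $\Delta^n=\Delta_\emptyset^{-|n|}\Delta^n$ is regular on $U$, and its lowest order part is $\pm m^n$. We subtract and repeat. This shows that every regular function on $U$ agrees, up to any prescribed order, with a linear combination of the $\Delta^n$ with $|n|\le0$.

The rule $f\mapsto f\,\ext dh_{ij}$ identifies $\cO(-e)$ with the canonical bundle of $\mathbb G$, and we regard $\Res$ as a function of $N$-forms. It kills exact forms, because a derivative with respect to $h_{ij}$ has no term in which the exponent of $h_{ij}$ is $-1$. Since $U$ is affine, its $N$-forms are sums of forms $f_0\,df_1\wedge\dots\wedge df_N$ with each $f_i$ regular on $U$. The residue of such a form is unchanged if the $f_i$ are altered in sufficiently high order. It therefore suffices to treat
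\[\Delta^{n^0}d\Delta^{n^1}\wedge\dots\wedge d\Delta^{n^N}
=\det(n^1,\dots,n^N)\,\Delta^{n}\,\frac{d\Delta_{\lambda_1}}{\Delta_{\lambda_1}}\wedge\dots\wedge\frac{d\Delta_{\lambda_N}}{\Delta_{\lambda_N}},\]
where $n^i\in\ZZ^N$, $|n^i|\le0$, and $n=\sum_{i=0}^N n^i$. If some coordinate $n_j$ is nonzero, then this form is a rational multiple of $d(\Delta^n\ext_{i\ne j}d\Delta_{\lambda_i}/\Delta_{\lambda_i})$. If $n=0$, then every $|n^i|$ is zero, and the determinant vanishes. In both cases the residue is zero.
\end{proof}

\section{Split exactness}

\begin{theorem}\label{exact}
If $-a\le\ell\le b$ and $P-Q=t\ell$, then $\mathfrak C^{P,Q}$ is split exact.
\end{theorem}

Let $X_0=\binom10$ and $Y_0=(1\ \ 0)$, where $1$ is the $t\times t$ identity matrix. For $\zeta\in\mathbb B_\alpha$, let $\varepsilon(\zeta)\in R$ be the coefficient of $\prod_{i,j>t}w_{ij}$ in the value of $\zeta$ at $X=X'=X_0$ and $Y=Y'=Y_0$. The differential of $\mathbb B$ vanishes at this point, so $\varepsilon$ kills boundaries.

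\begin{proof}[Proof of Theorem \ref{exact}]
Lemma \ref{value} gives $\varepsilon(\beta)=\pm1$, so Proposition \ref{criterion}(a) applies.
\end{proof}

\begin{lemma}\label{value}
One has $\varepsilon(\beta)=\pm1$.
\end{lemma}

\begin{proof}
Specialize $X$, $X'$, $Y$, and $Y'$ as above, and set $w_{ij}=0$ unless $i,j>t$. Then $\Psi$ becomes $\pm\prod(\Xi'-\Xi)\prod_{i,j>t}w_{ij}$. In a product with this element, $\Xi'$ may be replaced by $\Xi$. So $\gamma$ and $\gamma'$ may both be replaced by the specialization $\gamma_0$ of $\gamma$.

The function $\gamma_0$ is a cocycle in $\mathcal F(-1)$, where $\mathcal F=\ext(\cK^{\oplus t})$ is the Koszul complex of the map which takes the first $t$ coordinates of a vector in $\cK$. The zero scheme $o$ of this map lies in $U_\emptyset$, where $\partial\Xi=-H$. Thus $\mathcal F$ resolves the structure sheaf of $o=\{H=0\}\cong\operatorname{Spec}\ZZ$.

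If $u$ is a cocycle in $\mathcal F(-a)$, then its values on $N$-simplices are sections of $\mathcal F_N(-a)=\cO(-e)$. We identify them with their coefficients of $\prod\Xi$, so that $\Tr u$ is defined. The first paragraph shows that
\[\varepsilon(\beta)=\pm\Tr u,\qquad\text{for }u=\Delta_\emptyset^{\,b}\,\gamma_0^{a+b}.\]
This cocycle has $u(\emptyset)=1$.

The total \v Cech complex of $\mathcal F(-a)$ is quasi-isomorphic to the \v Cech complex of $\cO_o$. The latter is the single module $\ZZ$, because $o$ meets no chart other than $U_\emptyset$. Hence any cocycle $u'$ in $\mathcal F(-a)$ with $u'(\emptyset)=1$ differs from $u$ by a boundary. Since $\mathcal F_{N+1}=0$, the restriction of $u-u'$ to $N$-simplices is a \v Cech coboundary. Lemma \ref{trace} gives $\Tr u=\Tr u'$.

We now choose $u'$. Let $\lambda\ne\emptyset$. In each term of $\Delta_\lambda$, replace the variable $h_c$ with the largest row index by $\xi_c$. Divide the result by $\Delta_\lambda$, and call the quotient $\theta_\lambda$. Then $\partial\theta_\lambda=-1$. Put
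\[u'(\emptyset,\lambda_1,\dots,\lambda_q)=\theta_{\lambda_1}\cdots\theta_{\lambda_q},\]
and let $u'$ be zero on the simplices which do not contain $\emptyset$. The Leibniz rule shows that $u'$ is a cocycle.

Let $c(\lambda)$ be the lexicographically last box of $\lambda$; it is the corner with the largest row index. Write $\theta_\lambda=\sum_cf_{\lambda,c}\,\xi_c/h_c$. By \eqref{lowest}, the series $f_{\lambda,c}$ is $1$ plus terms of positive order if $c=c(\lambda)$, and it has only terms of positive order otherwise. For a maximal chain $\pi$, the number $\Res u'(\pi)$ is the constant term of $\det(f_{\lambda_j,c})$. So it is zero unless $c(\lambda_1),\dots,c(\lambda_N)$ are distinct, and then it is $\pm1$. These boxes increase weakly in the lexicographic order. They are distinct for exactly one chain, the one which adds the boxes lexicographically. Hence $\Tr u'=\pm1$.
\end{proof}

\begin{proposition}\label{criterion}
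Let $-a\le\ell\le b$, and let $\zeta$ be an $\ell$-cycle over $R$.
\begin{enumerate}
\item[(a)] If $\varepsilon(\zeta)$ is a unit, then the mapping cone of $\Phi_\zeta$ is split exact in every bidegree.
\item[(b)] If $R$ is a field, then $\Phi_\zeta$ is homotopic to $\pm\varepsilon(\zeta)\Phi_\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
A bounded complex of finitely generated free modules is split exact if it is exact over every residue field. So we may assume in both parts that $R$ is a field. Apply Lemma \ref{transfer} with $A=M_\ell$ and $B=M_{\ell'}$. Since $-a\le\ell'\le b$, Theorem \ref{known}(c) and \eqref{extdual} show that $\Hom_{\cP}(F',\cP)[\alpha]$ is a resolution of $M_\ell(ga)$. Therefore
\[\HH_\alpha(\KK(M_\ell,M_{\ell'}))\cong\Hom_{\cP}(M_\ell(ga),M_\ell)=T(-ga).\]
The classes of the $\ell$-cycles form the component of degree $ga$. This is one-dimensional, and its nonzero elements are isomorphisms. If $\varepsilon(\zeta)\ne0$, then the class of $\zeta$ is nonzero, and Lemma \ref{transfer} gives (a). By Lemma \ref{value}, $\zeta$ is homologous to $\pm\varepsilon(\zeta)\beta$. Homologous cycles induce homotopic maps, which gives (b).
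\end{proof}

The next lemma is stated for complexes, because section 6 needs that generality. For complexes $A$ and $B$ over $\cP$, let $\KK(A,B)=A\otimes_RB\otimes\ext W$, with $\partial W=Z\otimes1-1\otimes Z$. A homogeneous cycle $\zeta$ of $\KK(A,B)$ gives a map $\Phi_\zeta$ from a shift of the graded dual of $\KK(B)$ to $\KK(A)$, as in Definition \ref{def:Phi}. The symbol $[q]$ raises homological degrees by $q$.

\begin{lemma}\label{transfer}
Let $R$ be a field or $\ZZ$. Let $A$ and $B$ be bounded complexes of finitely generated graded $\cP$-modules which are free over $R$, and let $F\to A$ and $F'\to B$ be finite graded free resolutions. Then $\HH_q(\KK(A,B))\cong\HH_q(F\otimes_{\cP}F')$. Thus a homogeneous $q$-cycle $\zeta$ determines, up to homotopy, a map
\[\tilde\zeta\colon\Hom_{\cP}(F',\cP)[q]\to F.\]
The map $\Phi_\zeta$ is a quasi-isomorphism if and only if $\tilde\zeta$ is.
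\end{lemma}

\begin{proof}
Let a bar denote reduction modulo the entries of $Z$. There is a commutative diagram
\[\begin{CD}
\KK(A,B)@<<<\KK(F,F')@>>>F\otimes_{\cP}F'\\
@VVV@VVV@VVV\\
\KK(A)\otimes_R\KK(B)@<<<\KK(F)\otimes_R\KK(F')@>>>\bar F\otimes_R\bar F'.
\end{CD}\]
The first two vertical maps substitute $W-W'$ for $W$. The maps which point to the right kill the exterior variables. The upper left map is a quasi-isomorphism because all modules are free over $R$. The upper right map is one because $\KK(\cP,\cP)$ resolves $\cP$.

In each internal degree, the maps $\KK(A)\leftarrow\KK(F)\to\bar F$ are quasi-isomorphisms of bounded complexes of finitely generated free $R$-modules. So they are homotopy equivalences, and the same holds for $B$. By the diagram, these equivalences identify $\Phi_\zeta$, up to homotopy, with the reduction of $\tilde\zeta$. By the graded form of Nakayama's lemma, the cone of $\tilde\zeta$ is exact if and only if its reduction is exact.
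\end{proof}

\section{Equivariance}

The group scheme $\SL_e\times\SL_g$ acts on all of our Koszul complexes, through row operations on $X$ and $W$ and column operations on $Y$ and $W$. For $-a\le\ell\le b$, we say that $M_\ell$ has \emph{equivariant duality} over $R$ if there is an equivariant quasi-isomorphism $\MM(P',Q')\to\NN(P,Q)$ whenever $P-Q=t\ell$. These maps are not required to have the form $\Phi_\zeta$.

\begin{theorem}\label{equivariance}
Let $-a\le\ell\le b$.
\begin{enumerate}
\item[(a)] If $\ell\in\{-a,b\}$, or if $(e+g-t-1)!$ is a unit of $R$, then $M_\ell$ has equivariant duality over $R$.
\item[(b)] If $-a<\ell<b$, then $M_\ell$ does not have equivariant duality over $\ZZ$.
\item[(c)] If $t=1$, then $M_\ell$ has equivariant duality over $R$ if and only if $\binom{a+b}{b-\ell}$ is a unit of $R$.
\end{enumerate}
\end{theorem}

The proof uses a second cycle, which is built from an analogue of the toric Jacobian of \cite{CM}.

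\begin{definition}\label{def:J}
Work over $\ZZ$, on the open set where $X$ and $Y$ have rank $t$. Locally there are an $a\times e$ matrix $X^\perp$ and a $g\times b$ matrix $Y^\perp$ with
\[X^\perp X=0,\quad YY^\perp=0,\quad\det(X\ \ A)=\det(X^\perp A),\quad\det\tbinom YB=\det(BY^\perp)\]
for all $e\times a$ matrices $A$ and all $b\times g$ matrices $B$. They are unique up to $\SL_a$ and $\SL_b$. So
\[J(X,Y)=\prod(X^\perp WY^\perp)\]
is well defined on this open set. The complement has codimension at least two; hence $J\in S\otimes\ext^\alpha W$. Let $L$ be a generic $t\times t$ matrix, let $\Omega=\det(\partial/\partial L)$, and put $k=b-\ell$. Define
\[J_\ell=\Omega^k\,J(X+X'L,\;Y'+LY)\big|_{L=0},\qquad\nu_s=\prod_{j=0}^{k-1}\prod_{i=0}^{t-1}(s-j+i).\]
\end{definition}

Cayley's identity $\Omega(\det L)^s=s(s+1)\cdots(s+t-1)(\det L)^{s-1}$, for which see \cite{CSS}, gives
\begin{equation}\label{cayley}
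\Omega^k\det(1+L)^s\big|_{L=0}=\nu_s.
\end{equation}

\begin{lemma}\label{jacobian}
If $-a\le\ell\le b$, then $J_\ell$ is an invariant $\ell$-cycle, and $\varepsilon(J_\ell)=\nu_{a+b}$.
\end{lemma}

\begin{proof}
It follows from the definition that $J$ is invariant under $\SL_e\times\SL_g$, that $J(X_0,Y_0)=\prod_{i,j>t}w_{ij}$, and that
\begin{equation}\label{Jweight}
J(X\phi,\psi Y)=(\det\phi)^b(\det\psi)^aJ(X,Y).
\end{equation}
In particular, $J_\ell$ has bidegree $(eb,ga)$. The identity
\[XY-X'Y'=(X+X'L)Y-X'(Y'+LY)\]
shows that every entry of $(X+X'L)^\perp W(Y'+LY)^\perp$ is a cycle. So $J_\ell$ is a cycle.

Substitute $X\phi$, $\phi^{-1}Y$, $X'\psi$, and $\psi^{-1}Y'$ for $X$, $Y$, $X'$, and $Y'$. By \eqref{Jweight}, this multiplies $J(X+X'L,Y'+LY)$ by $(\det\phi)^b(\det\psi)^{-a}$ and replaces $L$ by $\psi L\phi^{-1}$. The weights of $J_\ell$ are therefore $b-k=\ell$ and $k-a=\ell'$. Finally, \eqref{Jweight} and \eqref{cayley} give the value of $\varepsilon$.
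\end{proof}

\begin{proof}[Proof of Theorem \ref{equivariance}]
Transposition interchanges $e$ with $g$ and $\ell$ with $-\ell$. We may therefore assume that $\ell\ge0$.

(a) If $\ell=b$, then $\nu_{a+b}=1$. In general, every factor of $\nu_{a+b}$ lies between $1$ and $a+b+t-1=e+g-t-1$. Apply Lemma \ref{jacobian} and Proposition \ref{criterion}(a).

(b) Here $1\le k\le b$. Take $(P,Q)=(t\ell,0)$. The complex $\NN=\NN(t\ell,0)$ is a single module in position zero, spanned by the products of $\ell$ maximal minors of $X$. Over $\QQ$ it is absolutely irreducible. Put $\MM=\MM(P',Q')$. On this strand, the matrix entries of a map $\Phi_\zeta$ are, up to sign, the coefficients of $\zeta|_{Y=0}$.

Suppose that $\Theta\colon\MM\to\NN$ is an equivariant quasi-isomorphism over $\ZZ$. Put $\zeta=J_\ell/\nu_{a+b}$, over $\QQ$. By Schur's lemma, $\Theta$ and $c\,\Phi_\zeta$ agree on rational homology for some $c\in\QQ$. By Proposition \ref{criterion}(b), $\Phi_\zeta$ agrees with $\pm\Phi_\beta$ there. Both $\Theta$ and $\Phi_\beta$ are isomorphisms on integral homology, so $c=\pm1$.

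The map $\Theta-c\,\Phi_\zeta$ kills the cycles of $\MM_0\otimes\QQ$. By complete reducibility, it factors through an equivariant map $\MM_{-1}\otimes\QQ\to\NN\otimes\QQ$. Such a map is an invariant of $\mathbb B_{\alpha+1}\otimes\QQ$ of bidegree $(eb,ga)$, on which $\GL_e\times\GL_g$ acts by $\det^b\otimes\det^a$. By the Cauchy formula, $\ext^pW\otimes\QQ$ is the sum of the modules $S_\rho\QQ^e\otimes S_{\rho'}\QQ^g$, where $|\rho|=p$ and $\rho'$ is the conjugate of $\rho$. The ring $\QQ[X,Y,X',Y']$ is a polynomial representation. So the Littlewood--Richardson rule allows $\det^b\otimes\det^a$ to occur only if $\rho_1\le b$ and $\rho'_1\le a$, which forces $p\le\alpha$. We conclude that $\Theta=\pm\Phi_\zeta$.

It follows that $\zeta|_{Y=0}$ has integer coefficients. Evaluate it at $X=X'=X_0$ and $Y'=Y_0$. By \eqref{Jweight} and \eqref{cayley}, the result is $(\nu_b/\nu_{a+b})\prod_{i,j>t}w_{ij}$. This is a contradiction, because $0<\nu_b<\nu_{a+b}$.

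(c) Now $L$ is a single variable, and $\zeta=J_\ell/k!$ is the coefficient of $L^k$ in $J(X+X'L,Y'+LY)$. It is an invariant $\ell$-cycle over $\ZZ$ with $\varepsilon(\zeta)=\binom{a+b}{k}$. This proves sufficiency.

A quasi-isomorphism $\MM\to\NN$ is a homotopy equivalence, so it survives base change. For necessity we may thus assume that $R$ is an algebraically closed field in which $\binom{a+b}k=0$. We use the same strand as in (b). An equivariant map $\MM\to\NN$ is an invariant $\theta(X,X',Y')$ with values in $\ext^\alpha W$, of degrees $\ell$, $k$, and $a$ in its three arguments. The group $\GL_e\times\GL_g$ acts on $\theta$ by $\det^b\otimes\det^a$, and the point
\[X=(1,0,0,\dots)^{\mathrm T},\qquad X'=(0,1,0,\dots)^{\mathrm T},\qquad Y'=(1,0,\dots)\]
has a dense orbit. So $\theta$ is determined by its value at this point. The action of the diagonal torus shows that this value involves no variable from the first column of $W$, and that it has degrees $k,\ell,b,\dots,b$ in the rows. It is therefore an $\SL_b$-invariant of
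\[\ext^{b-\ell}R^b\otimes\ext^\ell R^b\cong\operatorname{End}(\ext^\ell R^b).\]
Since $\ext^\ell R^b$ is irreducible, the equivariant maps $\MM\to\NN$ form a space of dimension at most one.

The value of $\zeta|_{Y=0}$ at the same point is the coefficient of $L^k$ in
\[\prod_{j\ge2}(w_{2j}-Lw_{1j})\prod_{i\ge3,\ j\ge2}w_{ij},\]
and this is nonzero. So every equivariant map is a multiple of $\Phi_\zeta$. By Proposition \ref{criterion}(b), $\Phi_\zeta$ is zero on homology. Since $\HH_0(\NN)\ne0$, no equivariant map is a quasi-isomorphism.
\end{proof}

\section{Homogeneity and the remaining divisors}

We now treat the values of $\ell$ outside the Cohen--Macaulay range. By transposition, it suffices to consider $\ell>b$. The Koszul complex of $M_\ell$ is a homogeneous summand of the Koszul complex of a Cohen--Macaulay divisor for a wider matrix.

\begin{definition}
Let $r=\ell-b>0$. Adjoin $r$ new columns to each of $Y$, $Z$, and $W$, and use a hat for objects formed from the wider matrices. Then $\hat b=\ell$, $\hat\alpha=a\ell$, and $\hat\ell'=-a$. Grade everything by $\ZZ^r$, according to the degree in each new column. Let $\mathbb D_\ell$ be the component of degree $(a,\dots,a)$ of the Koszul complex on $\hat M_{-a}$ of the $er$ new entries of $\hat Z$. It is a complex of finitely generated $T$-modules in positions $0,\dots,ar$.

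The component of $\hat\KK(\hat M_{-a})$ of degree $(a,\dots,a)$ is $\KK(\mathbb D_\ell)$. The component of $\hat\KK(\hat M_\ell)$ of degree zero is $\KK(M_\ell)$. The cycle $\hat J_\ell=\hat J(X,\hat Y')$ of Definition \ref{def:J} has degree $a$ in every column, since it is invariant under $\SL_{g+r}$. So, for $P-Q=t\ell$, one homogeneous component of $\Phi_{\hat J_\ell}$ is a map
\begin{equation}\label{outside}
\Hom_R\bigl(\KK(\mathbb D_\ell)_{(e\ell-P,\;(g+r)a-Q)},\,R\bigr)[a\ell]\longrightarrow\NN(P,Q).
\end{equation}
Let $\mathfrak C^{P,Q}$ be its mapping cone.
\end{definition}

\begin{theorem}\label{whole}
Let $\ell>b$. The map \eqref{outside} is defined over $\ZZ$ and is $\SL_e\times\SL_g$-equivariant, and $\mathfrak C^{P,Q}$ is split exact. Furthermore, up to a shift of the internal grading,
\[\HH_j(\mathbb D_\ell)\cong\Ext_{\cP}^{a\ell-j}(M_\ell,\cP)\qquad\text{for all }j.\]
\end{theorem}

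\begin{proof}
By Lemma \ref{jacobian}, $\hat J_\ell$ is invariant and $\varepsilon(\hat J_\ell)=1$. Proposition \ref{criterion}(a), applied to the wider matrix, shows that the cone of $\Phi_{\hat J_\ell}$ is split exact. The complex $\mathfrak C^{P,Q}$ is a direct summand of this cone.

For the last assertion, first take $R=\ZZ$. In $\hat{\mathbb B}$, set the new columns of $\hat Y$ equal to zero, and change the sign of the new columns of $\hat W$. Then $\hat J_\ell$ becomes a cycle $\zeta$ of $\KK(M_\ell,\mathbb D_\ell)$ of homological degree $a\ell$, and $\Phi_\zeta$ is the sum of the maps \eqref{outside}. By Lemma \ref{transfer}, $\tilde\zeta$ is a quasi-isomorphism. Its transpose, followed by $F'\to\mathbb D_\ell$, is a quasi-isomorphism
\[\Hom_{\cP}(F,\cP)[a\ell]\to\mathbb D_\ell,\]
where $F$ resolves $M_\ell$. This map and $F\to M_\ell$ are quasi-isomorphisms of bounded complexes of free abelian groups. They remain so over every $R$.
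\end{proof}

Theorems \ref{exact}, \ref{equivariance}, and \ref{whole} together prove the theorem of the introduction.

\begin{example}
Let $t=1$ and $\ell=g$. Then $\mathbb D_g$ is the truncated Koszul complex
\[0\to M_{1-e}\otimes\ext^{e-1}R^e\to\dots\to M_{-1}\otimes R^e\to M_0\to0\]
on the entries of $X$. Its homology is $M_{-e}$ at the left end and $R$ at the right end. Since $\KK(R)=\ext W$, this copy of $R$ accounts for the extra exterior power in the complexes of \cite[Definition 2.8]{K06}.
\end{example}

\begin{example}\label{torsion}
For larger minors, the homology of $\mathbb D_\ell$ need not be free over $R$. Take $R=\ZZ$, $t=2$, $e=3$, and $\ell=g+1$. Let $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ be homogeneous coordinates on $\mathbb P^2$ over $\cP$. The pairs $(X,Y)$ with $X$ of rank two form a $\GL_2$-torsor over the subscheme $\kappa Z=0$. The remaining pairs have codimension two, so $M_\ell$ is the module of sections of $\cO(\ell)$ on this subscheme.

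The Koszul complex on $\kappa Z$ resolves the subscheme. After it is twisted by $\cO(\ell)$, its terms have no higher cohomology. Hence $M_\ell$ has a free resolution with terms $\ext^j\ZZ^g\otimes\cP[\kappa]_{\ell-j}$. Dualizing the last map, we find that $\Ext^g_{\cP}(M_{g+1},\cP)$ has generators $\epsilon_1,\epsilon_2,\epsilon_3$ and relations
\[z_{ij}\epsilon_i=0,\qquad z_{ij}\epsilon_{i'}+z_{i'j}\epsilon_i=0\quad(i\ne i').\]
One multigraded component is generated by $z_{21}z_{31}\epsilon_1$, $z_{11}z_{31}\epsilon_2$, and $z_{11}z_{21}\epsilon_3$, subject to the vanishing of the three pairwise sums. This group is $\ZZ/2$. Thus the Hilbert function of $\HH(\mathbb D_\ell)$ depends on the characteristic, and $\mathbb D_\ell$ cannot be replaced by its homology in a construction of free modules which commutes with base change.
\end{example}

\begin{thebibliography}{HJPS}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{On the computation of $a$-invariants}, Manuscripta Math. \textbf{77} (1992), 201--213.

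\bibitem[BRW]{BRW} W. Bruns, T. R\"omer, and A. Wiebe, \emph{Initial algebras of determinantal rings, Cohen--Macaulay and Ulrich ideals}, Michigan Math. J. \textbf{53} (2005), 71--81.

\bibitem[BV]{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CSS]{CSS} S. Caracciolo, A. Sokal, and A. Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. \textbf{50} (2013), 474--594.

\bibitem[C]{C} D. Cox, \emph{Bezoutians and Tate resolutions}, J. Algebra \textbf{311} (2007), 606--618.

\bibitem[CM]{CM} D. Cox and E. Materov, \emph{Tate resolutions for Segre embeddings}, Algebra Number Theory \textbf{2} (2008), 523--550.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

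\bibitem[EFS]{EFS} D. Eisenbud, G. Fl\o ystad, and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

\bibitem[FFL]{FFL} E. Feigin, G. Fourier, and P. Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups \textbf{16} (2011), 71--89.

\bibitem[F]{F} G. Fl\o ystad, \emph{Exterior algebra resolutions arising from homogeneous bundles}, arXiv:math/0110015.

\bibitem[GSS]{GSS} E. G\"otmark, H. Samuelsson, and H. Sepp\"anen, \emph{Koppelman formulas on Grassmannians}, J. Reine Angew. Math. \textbf{640} (2010), 101--115.

\bibitem[GZ]{GZ} F. Groh and M. Zach, \emph{Computing $A$-resultants via direct images}, arXiv:2602.14657.

\bibitem[Ha]{Ha} M. Hashimoto, \emph{Determinantal ideals without minimal free resolutions}, Nagoya Math. J. \textbf{118} (1990), 203--216.

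\bibitem[HJPS]{HJPS} M. Hochster, J. Jeffries, V. Pandey, and A. K. Singh, \emph{When are the natural embeddings of classical invariant rings pure?}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[Kh]{Kh} A. Khetan, \emph{The resultant of an unmixed bivariate system}, arXiv:math/0209115.

\bibitem[K05]{K05} A. R. Kustin, \emph{The cohomology of the Koszul complexes associated to the tensor product of two free modules}, Comm. Algebra \textbf{33} (2005).

\bibitem[K06]{K06} A. R. Kustin, \emph{Divisors over determinantal rings defined by two by two minors}, arXiv:math/0608345.

\bibitem[K08]{K08} A. R. Kustin, \emph{An explicit, characteristic-free, equivariant homology equivalence between Koszul complexes}, Comm. Algebra \textbf{36} (2008).

\bibitem[St]{St} R. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[TT]{TT} D. Toledo and Y. L. L. Tong, \emph{A parametrix for $\bar\partial$ and Riemann--Roch in \v Cech theory}, Topology \textbf{15} (1976), 273--301.

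\bibitem[W]{W} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
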